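\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bB}{\mathbf B}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\title[Standard modules and flagged zeta functions]
{Standard modules in any ranks and flagged zeta functions of curve singularities}
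\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply the standard modules of Cherednik and Philipp to the motivic zeta
functions that count flags of submodules over a reduced curve singularity.
These functions are expressed through one explicit kernel on a variety of
standard modules, with values in $\Z[q,t]$. This proves two conjectures of
Huang and Jiang in all ranks: the normalized flag Quot zeta function is a
polynomial, and the Quot zeta function of a power of the dualizing module
satisfies a functional equation. Both hold in the Grothendieck ring of
varieties, with no localization. We also answer their question on flag Coh
zeta functions: all of these are symmetric exactly when the multiplicity
is at most two.
\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}

We settle three problems of Huang and Jiang on modules of arbitrary rank
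over curve singularities. The main tool comes from \cite{ChP}, where
Jacobian factors of higher rank were defined as varieties of
{\em standard modules}, those generating a fixed free module over the
normalization. We take their orbits under triangular substitutions and show
that the submodules lying over any one orbit are counted by a polynomial
in the class of the affine line.

\subsection{\bf Flagged zeta functions}
Let $k$ be any field, $\Oo=\prod_{a=1}^s k[[z_a]]$, and let $\R\subset\Oo$
be a local $k$-subalgebra of finite codimension $\delta$, with maximal
ideal $\fm$. For $k=\bar k$ these are exactly the complete local rings of
reduced curves. We do not assume that $\R$ is planar, unibranch or
Gorenstein. Put $K_0=K_0(\Var_k)$ and $\LL=[\mathbb A^1]$.

Let $E$ be a finitely generated torsion-free $\R$-module having rank $d$
on every branch. For $\mathbf n=(n_1,\dots,n_r)$, the variety
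$\Quot_{\mathbf n}(E)$ consists of the chains of submodules
$E=M_0\supset M_1\supset\dots\supset M_r$ with $\dim M_{j-1}/M_j=n_j$.
The {\em flag Quot zeta function} and its normalization are
\begin{gather*}
Z_E(t_1,\dots,t_r)=\sum_{\mathbf n}[\Quot_{\mathbf n}(E)]\,
t_1^{n_1}\cdots t_r^{n_r},\\
N_E=Z_E\cdot\prod_{j=1}^r\prod_{i=0}^{d-1}(1-\LL^it_j)^s .
\end{gather*}
For smooth germs $N_E=1$; see \cite{Bi,MR}.

Let $C_{\mathbf n}$ be the variety of $\R$-module structures on
$k^{n_1+\dots+n_r}$ for which the coordinate flag with steps
$n_1,\dots,n_r$ consists of submodules. Let $G_{\mathbf n}$ be the
stabilizer of this flag in the general linear group. The
{\em flag Coh zeta function} is
$$
\widehat Z_\R(t_1,\dots,t_r)=\sum_{\mathbf n}
\frac{[C_{\mathbf n}]}{[G_{\mathbf n}]}\,t_1^{n_1}\cdots t_r^{n_r},
$$
with coefficients in $K_0[\LL^{-1},(\LL^i-1)^{-1}\ (i\ge1)]$.

\subsection{\bf Main results}
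Let $\Omega$ be the dualizing module of $\R$.

\begin{theorem}\label{MAIN}
(i) For all $\R$, $E$ and $r$, the series $N_E$ belongs to
$K_0[t_1,\dots,t_r]$. Its degree in each variable is at most $2d\delta$.

(ii) Write $N_{\Omega^d}(t)=\sum_j c_jt^j$ for $r=1$. Then
$$
c_{d\delta+j}=\LL^{dj}\,c_{d\delta-j}\quad\text{in }K_0
\quad\text{for }0\le j\le d\delta .
$$
In particular, after inverting $\LL$,
$$N_{\Omega^d}(t)=(\LL^{d^2}t^{2d})^{\delta}\,N_{\Omega^d}(\LL^{-d}t^{-1}).$$
\end{theorem}

The polynomiality in $(i)$ is Conjecture 1.6 of \cite{HJ2}, where the cusp
is worked out. The case $r=1$ is a theorem of \cite{HJ1}, which extends
the rationality of Hilbert zeta functions from \cite{BRV}.

The last formula in $(ii)$ was conjectured in \cite{HJ1} and proved there
for the numbers of points over finite fields. Its motivic form is still
listed as conjectural in \cite{HJO}. For $d=1$ and Gorenstein $\R$ it is
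the classical consequence of Serre duality; see \cite{PT} and, for point
counts, \cite{St,Yun}. Our statement does not require inverting $\LL$,
which can be a zero divisor \cite{Bor}.

Huang and Jiang also ask in \cite{HJ2} for which germs the flag Coh zeta
function is symmetric.

\begin{theorem}\label{SYM}
The series $\widehat Z_\R(t_1,\dots,t_r)$ is symmetric in its variables
for every $r$ if and only if $\R$ has multiplicity at most $2$.
\end{theorem}

\subsection{\bf Method and connections}
In \cite[Section 2.2]{ChP}, standard modules of rank $d$ are compared with
modules that are not standard one $GL_d(\Oo)$-orbit at a time, by matching
stabilizers. Triangular substitutions are used there to sort valuations.
We combine these two devices. The triangular group is split solvable, so
its orbits on standard modules admit a constructible transversal $\B$.
The Quot schemes map to $\B$, and the fibers are built from affine spaces
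and complements of hyperplanes. All the complicated geometry thus stays in
$\B$, and the identities that we need become identities in $\Z[q,t]$.

Splitting a zeta function by the isomorphism class of the submodule, and
writing each part as a ratio of volumes, goes back to Solomon and
Bushnell--Reiner \cite{BR}. The reduction to triangular matrices is
modelled on \cite{GJ}, and our valuation series is a form of St\"ohr's
zeta function \cite{St}. Dividing by the volume of an automorphism group
is not possible in $K_0$, and Proposition \ref{CELL} replaces this step.

For Theorem \ref{SYM}, we pass from a module of finite length to its module
of relations, which is torsion-free of higher rank, and apply a version of
Gelfand's trick. The converse follows from dimension counts.

\section{\sc Standard modules}

\subsection{\bf Basic definitions}
\subsubsection{\sf Modules and degrees}
Put $z=(z_1,\dots,z_s)\in\Oo$ and $\K=\Oo[z^{-1}]$. Fix $c$ such that
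$z^c\Oo\subset\R$. A {\em lattice} in $\K^d$ is a $k$-subspace lying between
$z^m\Oo^d$ and $z^{-m}\Oo^d$ for some $m$. In Sections 1--3 a {\em module}
is an $\R$-invariant lattice; every $E$ as above is isomorphic to one. We set
$$
\deg M=\dim M/(M\cap\Oo^d)-\dim\Oo^d/(M\cap\Oo^d),
$$
which is opposite in sign to the degree in \cite{ChP}. The degree of a
lattice in a space of matrices is taken relative to the matrices over $\Oo$.
For $g\in GL_d(\K)$, let $|g|$ be the sum of the valuations of $\det g$ on
the $s$ branches. Then $\deg gM=\deg M-|g|$.

Let $\operatorname{res}:\K\to k$ be the sum of the coefficients of
$z_a^{-1}$. The annihilator of a lattice $M$ for the form
$\operatorname{res}\sum x_iy_i$ is denoted by $M^\vee$. One has
$$
M^{\vee\vee}=M,\quad \deg M^\vee=-\deg M,\quad
(M\cap M')^\vee=M^\vee+M'^\vee,
$$
and $\Omega=\R^\vee$. For a module, $M^\vee=\Hom_\R(M,\Omega)$.

All of this makes sense over any field $K\supset k$. We replace $\Oo$ by
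$\prod K[[z_a]]$ and $\R$ by the preimage of $(\R/z^c\Oo)\otimes K$, and
keep the notation.

\subsubsection{\sf The Grothendieck ring}
Varieties are taken up to piecewise isomorphism, so constructible sets and
piecewise morphisms are allowed. We use three standard facts; see
\cite{NS} and the appendix to \cite{Ni}.

(K1) A morphism that is bijective on $K$-points for all fields $K\supset k$
is a piecewise isomorphism.

(K2) A class in the Grothendieck ring of varieties over $Y$ is zero if its
fiber in $K_0(\Var_{k(y)})$ is zero for every scheme point $y\in Y$.

(K3) The virtual Poincar\'e polynomial is a ring homomorphism $K_0\to\Z[T]$
with $\LL\mapsto T^2$. Its leading term for $[X]$ is $mT^{2\dim X}$, where
$m$ is the number of geometric components of $X$ of top dimension.

By (K3), a polynomial $p\in\Z[q]$ is determined by $p(\LL)$. For a
constructible function $y\mapsto p_y\in\Z[q]$ on $Y$, we put
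$$\int_Yp_y=\sum_{p\in\Z[q]}[\{y\mid p_y=p\}]\,p(\LL).$$
By (K2), this equals $[X]$ whenever the fiber of $X\to Y$ over each $y$ has
class $p_y(\LL)$.

\subsection{\bf Triangular orbits}
Following \cite{ChP}, we call a module $M$ {\em standard} if $\Oo M=\Oo^d$.
Then $z^c\Oo^d\subset M$. So the standard modules form a quasi-projective
variety $\J$, the {\em Jacobian factor of rank $d$}.

\begin{lemma}\label{DEV}
Let $M^-$ be the largest $\Oo$-submodule of a module $M$. Then
$\dim\Oo M/M\le d\delta$ and $\dim M/M^-\le d\delta$.
\end{lemma}
\begin{proof}
We may extend $k$ to an infinite field. Then $d$ generic elements of $M$
form an $\Oo$-basis of $\Oo M$, and their $\R$-span has codimension
$d\delta$ in $\Oo M$. The second inequality is the first one for $M^\vee$.
\end{proof}

Let $\fb$ be the algebra of upper triangular $d\times d$ matrices and $\bB$
its group of units. Two modules are {\em equivalent} if they lie in one
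$\bB(\K)$-orbit.

\begin{lemma}\label{TRANS}
There is a constructible subset $\B\subset\J$ such that, over every field
$K\supset k$, each module $M$ is equivalent to exactly one
$\rho(M)\in\B(K)$. On any variety of modules lying between two fixed
lattices, $\rho$ is a piecewise morphism.
\end{lemma}
\begin{proof}
Gaussian elimination gives $\Oo M=g\Oo^d$ with $g\in\bB(\K)$ depending on
$M$ by a piecewise morphism. The module $g^{-1}M$ is standard. An element
of $\bB(\K)$ carrying one standard module to another preserves $\Oo^d$. So
it suffices to treat the action on $\J$ of the connected split solvable
group $G=\bB(\Oo/z^c\Oo)$.

The stabilizer of $M\in\J(K)$ is the group of units of the algebra
$\{g\in\fb(\Oo/z^c\Oo)\mid gM\subset M\}$. The quotient of this algebra by
its radical is a subalgebra of $K^{sd}$, hence a product of copies of $K$.
So the stabilizer is connected and split solvable too.

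Stratify $\J$ by the dimension of this algebra. Over a reduced stratum $Y$
the stabilizers form a smooth group scheme, since it is open in a vector
bundle. An algebraic stack with flat inertia of finite presentation is a
gerbe over an algebraic space, and is smooth over it \cite{SP}. After
refining the strata, we obtain smooth surjections $Y\to\overline Y$ onto
varieties, whose geometric fibers are the orbits.

By Rosenlicht's theorem \cite[Theorem 15.11]{Bo}, a homogeneous variety of a
connected split solvable group has a rational point. Apply this to the
fibers over generic points and use Noetherian induction. We get a piecewise
section of $Y\to\overline Y$, and we let $\B$ be the union of the images of
these sections. Finally, take two $K$-points of one fiber. The elements of
$G$ carrying the first to the second form a torsor under a stabilizer, and
this torsor has a $K$-point by the same theorem.
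\end{proof}

\section{\sc The kernel}

\subsection{\bf Main claims}
\subsubsection{\sf Valuation series}
The coordinates of $\K^d=\prod_{i,a}k((z_a))$ are indexed by the $sd$ pairs
$\iota=(i,a)$. For $\nu=(\nu_\iota)\in\Z^{sd}$, let $z^\nu$ be the diagonal
matrix with entries $z_a^{\nu_{i,a}}$. Put $|\nu_i|=\sum_a\nu_{i,a}$ and
$|\nu|=\sum_i|\nu_i|$. The indicator vector of a set $I$ of indices is
$1_I$, and $\one$ is that of all indices.

For a lattice $H\subset\K^d$, we set $H_\nu=H\cap z^\nu\Oo^d$,
$h(\nu)=\deg H_\nu$, and
\begin{gather*}
v_H(\nu)=\sum_I(-1)^{|I|}q^{h(\nu+1_I)},\\
P_H(\mathbf u)=\prod_\iota(1-u_\iota)\cdot
\sum_\nu q^{|\nu|}v_H(\nu)\,\mathbf u^\nu .
\end{gather*}
Here $q$ is a formal variable. The series $P_H$ is multiplicative for
direct sums of lattices in complementary sets of coordinates.

\subsubsection{\sf Definition of the kernel}
Let $E,M$ be modules over a field $K\supset k$. Consider the lattice
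$$\fh=\{g\in\fb(\K)\mid gM\subset E\}.$$
Let $\fh^+$ be its intersection with the strictly triangular matrices, and
let $H\subset\K^d$ be the set of diagonals of its elements.

The elements of the algebra $S=\{g\in\fb(\K)\mid gM\subset M\}$ have
diagonals in $\Oo^d$. Let $J\subset S$ be the ideal of those with diagonal
in $z\Oo^d$. Then $S/J$ is a subalgebra of $K^{sd}$. It therefore consists
of the vectors that are constant on the blocks of some partition of the
indices. Let $\kappa$ be the number of blocks. We define
\begin{gather}
\mathsf a(M)=q^{\deg J}(q-1)^\kappa,\notag\\
\N(E,M;t)=\frac{q^{\deg\fh^+}\,t^{\deg E-\deg M}}{\mathsf a(M)}\,
P_H\bigl(u_{i,a}=q^{d-i}t\bigr).\label{kernel}
\end{gather}
These expressions do not change when $K$ is extended.

\begin{theorem}\label{KER}
(i) The kernel $\N(E,M;t)$ lies in $\Z[q,t]$ and has degree at most
$2d\delta$ in $t$. It depends only on the equivalence classes of $E$ and
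$M$, and it is a constructible function on $\B\times\B$.

(ii) For every module $E$ and every $r$,
\begin{equation}\label{integral}
N_E(t_1,\dots,t_r)=\int_{(M_1,\dots,M_r)\in\B^r}\
\prod_{j=1}^r\N(M_{j-1},M_j;t_j),\qquad M_0=E.
\end{equation}
\end{theorem}

Theorem \ref{MAIN}$(i)$ follows at once.

\subsection{\bf Proof of Theorem \ref{KER}}
\subsubsection{\sf Finiteness and duality}
\begin{lemma}\label{VAL}
(i) If $z^{\nu^+}\Oo^d\subset H\subset z^{\nu^-}\Oo^d$, then $P_H$ is a
Laurent polynomial with exponents in the box $\nu^-\le\nu\le\nu^+$.

(ii) One has
$P_{H^\vee}(\mathbf u)=q^{-\deg H}P_H\bigl((q^{-1}u_\iota^{-1})_\iota\bigr)$.
\end{lemma}
\begin{proof}
Put $\phi(\nu)=q^{h(\nu)}$, and let $T_\iota$ be the shift
$\nu\mapsto\nu+1_\iota$ acting on functions. Then
$v_H=\prod(1-T_\iota)\phi$. So the coefficient of $\mathbf u^\nu$ in $P_H$
is $q^{|\nu|}(D\phi)(\nu)$, where
$$
D=\prod_\iota D_\iota,\qquad
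D_\iota=1+q^{-1}-T_\iota-q^{-1}T_\iota^{-1}.
$$
Fix all coordinates except $\nu_\iota$. The function $\phi$ is constant for
$\nu_\iota\le\nu^-_\iota$, and it is proportional to $q^{-\nu_\iota}$ for
$\nu_\iota\ge\nu^+_\iota$. The operator $D_\iota$ kills both $1$ and
$q^{-\nu_\iota}$. This gives $(i)$.

Let $h^\vee,\phi^\vee$ be the corresponding functions for $H^\vee$. Then
$$
h^\vee(-\nu)=-\deg(H+z^\nu\Oo^d)=h(\nu)+|\nu|-\deg H .
$$
Thus $\phi^\vee(-\nu)=q^{|\nu|-\deg H}\phi(\nu)$. This substitution
interchanges the terms $T_\iota$ and $q^{-1}T_\iota^{-1}$ of $D_\iota$.
Hence $(D\phi^\vee)(-\nu)=q^{|\nu|-\deg H}(D\phi)(\nu)$, which is $(ii)$.
\end{proof}

\subsubsection{\sf The cells}
The submodules of $E$ equivalent to $M$ are the $gM$ with
$g\in\fh\cap\bB(\K)$. Here $g$ is determined up to right multiplication by
$S^\times$. The vector $\nu$ of valuations of the diagonal of $g$ therefore
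depends only on $gM$. Let $X_\nu$ be the constructible set of submodules
with a given $\nu$. They have codimension $\deg E-\deg M+|\nu|$ in $E$.

\begin{proposition}\label{CELL}
The rational function
$$
p_\nu(q)=q^{\deg\fh^++\sum_i(d+1-i)|\nu_i|}\,\frac{v_H(\nu)}{\mathsf a(M)}
$$
belongs to $\Z[q]$, and $[X_\nu]=p_\nu(\LL)$ in $K_0(\Var_K)$.
\end{proposition}
\begin{proof}
Let $\fh_\nu\subset\fh$ be the preimage of $H_\nu$. Taking the coefficients
of $z^\nu$ on the diagonal identifies $\fh_\nu/\fh_{\nu+\one}$ with a
subspace $W\subset K^{sd}$, invariant under multiplication by $S/J$.

Let $W^\circ\subset W$ be the set where no coordinate vanishes. Choose one
index in each of the $\kappa$ blocks, and let $W^1\subset W^\circ$ be the
subset where the chosen coordinates equal $1$. Then
$W^\circ\cong W^1\times\mathbb G_m^\kappa$. The set $W^1$ is empty or is a
complement of hyperplanes in an affine space, so $[W^1]=f(\LL)$ for some
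$f\in\Z[q]$. Inclusion--exclusion for $W^\circ$ and (K3) give
\begin{equation}\label{arr}
f(q)(q-1)^\kappa=q^{-h(\nu+\one)}\,v_H(\nu).
\end{equation}

Over any extension of $K$, a point of $X_\nu$ is $gM$ with the leading
coefficient of $g$ in $W^1$. This $g$ is unique up to the group $1+J$.
By (K1) we obtain a piecewise morphism $X_\nu\to W^1$.

Fix a point of $W^1$, extend scalars to its residue field, and lift it to
$g_0\in\fh_\nu$. The fiber is the set of cosets
$$
g_0(1+\fx)/(1+J),\qquad \fx=g_0^{-1}\fh_{\nu+\one}.
$$
The lattice $\fx$ contains $J$, satisfies $\fx J\subset\fx$, and has
diagonal in $z\Oo^d$. Row $i$ of a triangular matrix has $d+1-i$ entries,
so
\begin{equation}\label{dimension}
\dim\fx/J=\deg\fh^++h(\nu+\one)+\sum_i(d+1-i)|\nu_i|-\deg J .
\end{equation}

We claim that the fiber is piecewise isomorphic to an affine space of this
dimension. For large $m$, the lattice $\fx$ lies in the algebra
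$$
\fa=\{g\in\fb(\K)\mid g_{ii}\in z\Oo,\ \
g_{ij}\in z^{-m(j-i)}\Oo\text{ for }i<j\},
$$
whose powers $\fa^n$ tend to zero. Choose a complement $\fy$ to $J$ in
$\fx$ such that
$\fx\cap\fa^n=(\fy\cap\fa^n)\oplus(J\cap\fa^n)$ for all $n\ge1$.
Let $\mathrm{pr}:\fx\to J$ be the projection along $\fy$. For $x\in\fx$
and $j\in J$, the product $(1+x)(1+j)$ lies in $1+\fy$ exactly when
$$j+\mathrm{pr}(xj)=-\mathrm{pr}(x).$$
The operator $j\mapsto\mathrm{pr}(xj)$ sends $J\cap\fa^n$ into
$J\cap\fa^{n+1}$, and $J$ is complete. So this equation has a unique
solution, over any extension field. Hence the morphism
$y\mapsto g_0(1+y)M$ from the affine space $\fy$ to the fiber is bijective
on points, and the claim follows from (K1).

By (K2), $[X_\nu]=f(\LL)\,\LL^{\dim\fx/J}$. It remains to substitute
\eqref{arr} and \eqref{dimension}. If $W^1$ is empty, both sides vanish.
\end{proof}

\subsubsection{\sf The end of the proof}
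Put $\Pi(t)=\prod_{i=0}^{d-1}(1-q^it)^s$. Comparing Proposition \ref{CELL}
with \eqref{kernel}, we find
\begin{equation}\label{partial}
\frac{\N(E,M;t)}{\Pi(t)}=\sum_\nu p_\nu(q)\,t^{\deg E-\deg M+|\nu|}
\ \in\ \Z[q][[t]] .
\end{equation}
At $q=\LL$, the coefficient of $t^n$ is the class of the set of submodules
of codimension $n$ in $E$ that are equivalent to $M$. By (K3), $\N$ thus
depends only on the equivalence classes of $E$ and $M$. It is a Laurent
polynomial in $t$ by Lemma \ref{VAL}, so it lies in $\Z[q,t]$ by
\eqref{partial}.

To bound the degree, replace $E$ and $M$ by equivalent modules with
$E^-=\Oo^d=\Oo M$. Then $\fh\supset\fb(\Oo)$, and we can take $\nu^+=0$ in
Lemma \ref{VAL}. So the degree is at most $\deg E-\deg M$, which is at most
$2d\delta$ by Lemma \ref{DEV}.

For standard $E$ and $M$ one has $z^c\fb(\Oo)\subset\fh\subset\fb(\Oo)$,
and likewise for $S$. Then \eqref{kernel} involves only finitely many ranks
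of linear maps that depend algebraically on $(E,M)$. This proves
constructibility and completes $(i)$.

For $(ii)$, apply $\rho$ to each term of a chain. This gives a piecewise
morphism $\Quot_{\mathbf n}(E)\to\B^r$. Its fiber over $(M_1,\dots,M_r)$
consists of the chains $E\supset M_1'\supset\dots\supset M_r'$ with $M'_j$
equivalent to $M_j$. Once $M'_{j-1}$ is chosen, the class of the set of
possible $M_j'$ is given by the coefficient of $t^{n_j}$ in
$\N(M_{j-1},M_j;t)/\Pi(t)$. This polynomial in $q$ does not depend on the
choice. By (K2), the class of the fiber is the product of these
coefficients at $q=\LL$. Integrating over $\B^r$ and multiplying by
$\prod_j\Pi(t_j)$, we obtain \eqref{integral}. \qed

\section{\sc Functional equation}

\subsection{\bf The kernel for the dualizing module}
Let $V_i\subset\K^d$ be the span of the first $i$ basis vectors. The
{\em components} of a module $M$ are the modules of rank one
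$$F_i=(M\cap V_i)/(M\cap V_{i-1})\subset\K .$$
We put $f_i=\deg F_i$. For a lattice $F\subset\K$, the notation $P_F(u)$
means that all $s$ variables are set equal to $u$.

\begin{lemma}\label{PROD}
One has
\begin{equation}\label{product}
t^{-d\delta}\,\N(\Omega^d,M;t)=\frac1{\mathsf a(M)}
\prod_{i=1}^d (q^{i-1}t)^{-f_i}\,P_{F_i^\vee}(q^{d-i}t).
\end{equation}
\end{lemma}
\begin{proof}
The inclusion $gM\subset\Omega^d$ means that every row of $g$ lies in
$M^\vee$. So $\fh$ is the direct sum over the rows $i$ of the lattices
$M^\vee\cap V_{i-1}^\perp$. Such a lattice is dual to the image of $M$ in
$\K^d/V_{i-1}$. Its degree is therefore $-\sum_{j\ge i}f_j$, and its
projection to the $i$-th coordinate is $F_i^\vee$. Hence
$$
H=\bigoplus_iF_i^\vee,\qquad
\deg\fh^+=-\sum_i\sum_{j>i}f_j=-\sum_j(j-1)f_j .
$$
Also $\deg\Omega^d-\deg M=d\delta-\sum f_i$. Now use \eqref{kernel}.
\end{proof}

\subsection{\bf Proof of Theorem \ref{MAIN}$(ii)$}
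Let $\varsigma$ be the permutation matrix reversing the basis, and put
$M^*=\varsigma M^\vee$. Then $M^{**}=M$, and
$(gM)^*=\varsigma\,{}^t\!g^{-1}\varsigma\,M^*$. So $*$ respects
equivalence, and $M\mapsto\rho(M^*)$ is a piecewise involution of $\B$.

The map $g\mapsto\varsigma\,{}^t\!g\,\varsigma$ preserves $\fb(\Oo)$ and
carries the pair $J\subset S$ for $M$ to that for $M^*$. Thus
$\mathsf a(M^*)=\mathsf a(M)$. The components of $M^*$ are
$F_d^\vee,\dots,F_1^\vee$. We apply \eqref{product} to $M^*$ with
$j=d+1-i$, and then Lemma \ref{VAL}$(ii)$ in the form
$P_{F_j}(u)=q^{f_j}P_{F_j^\vee}(q^{-1}u^{-1})$:
\begin{align*}
t^{-d\delta}\N(\Omega^d,M^*;t)
&=\frac1{\mathsf a(M)}\prod_j(q^{d-j}t)^{f_j}\,P_{F_j}(q^{j-1}t)\\
&=\frac1{\mathsf a(M)}\prod_j(q^{d-j+1}t)^{f_j}\,P_{F_j^\vee}(q^{-j}t^{-1}).
\end{align*}
The last expression is the right side of \eqref{product} with $t$ replaced
by $q^{-d}t^{-1}$. Write $\N(\Omega^d,M;t)=\sum_j\gamma_j(M)\,t^j$. We have
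proved that
\begin{equation}\label{pointwise}
\gamma_{d\delta+j}(M^*)=q^{dj}\,\gamma_{d\delta-j}(M).
\end{equation}
For $j\ge0$ this is an identity in $\Z[q]$, by Theorem \ref{KER}$(i)$, so
it can be integrated over $\B$. The involution does not change the
integral, and \eqref{integral} gives
$c_{d\delta+j}=\LL^{dj}c_{d\delta-j}$. \qed

\section{\sc Symmetry of flag Coh zeta functions}

The class $[G_{\mathbf n}]$ is symmetric in $n_1,\dots,n_r$. So
Theorem \ref{SYM} is a statement about the classes $[C_{\mathbf n}]$.

\subsection{\bf Multiplicity at most two}
Assume that $\R$ has multiplicity at most $2$. By a theorem of Bass
(\cite[Section 7]{Ba}, \cite{LW}), every finitely generated torsion-free
module is then a direct sum of modules isomorphic to rings between $\R$ and
$\Oo$ or to factors of $\Oo$, and all these rings are Gorenstein. Therefore
\begin{equation}\label{selfdual}
M^\vee\cong M
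\end{equation}
for every $\R$-invariant lattice $M$, over every field $K\supset k$.

\subsubsection{\sf Modules of relations}
Call a submodule $F\subset\R^n$ {\em balanced} if it has codimension $n$.
Then $\deg F=-n(1+\delta)$. Given balanced $F_j\subset\R^{n_j}$, let
$\Gamma(F_1,\dots,F_r)$ be the variety of submodules of
$\R^{n_1}\oplus\dots\oplus\R^{n_r}$ whose graded pieces for the coordinate
flag are $F_1,\dots,F_r$. These submodules are balanced too.

An $\R$-module structure on $k^n$ is determined by the kernel of the natural
map $\R^n\to k^n$. The kernels obtained in this way are exactly the
submodules complementary to $k^n\subset\R^n$. A submodule is complementary
to the constant vectors as soon as its graded pieces are. Consequently the
map to the graded pieces,
\begin{equation}\label{graded}
C_{\mathbf n}\longrightarrow C_{n_1}\times\dots\times C_{n_r},
\end{equation}
has fibers $\Gamma(F_1,\dots,F_r)$, where the $F_j$ are the kernels for the
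graded pieces.

\begin{lemma}\label{PAIR}
Let $F_1,F_2$ be balanced. Let $(F_1',F_2')$ be either the pair
$(F_2,F_1)$, or a pair of balanced modules with $F_j'\cong F_j$. Then there
is an isomorphism $\Gamma(F_1,F_2)\cong\Gamma(F_1',F_2')$ such that
corresponding $K$-points are isomorphic modules, for every $K$.
\end{lemma}
\begin{proof}
The variety $\Gamma(F_1,F_2)$ is the vector space
$\Hom(F_2,\R^{n_1}/F_1)$. Since $\R$ is Gorenstein, $\Ext^1(F_2,\R)=0$.
So there is an exact sequence
$$
0\to\frac{\Hom(F_2,\R^{n_1})}{\Hom(F_2,F_1)}\to\Gamma(F_1,F_2)
\to\Ext^1(F_2,F_1)\to0 ,
$$
where the last map sends a module to its class as an extension.

In both cases there is a linear isomorphism
$\Ext^1(F_2,F_1)\cong\Ext^1(F_2',F_1')$ preserving the isomorphism class of
the middle term. This is clear in the second case. In the first, dualize
the extensions and apply \eqref{selfdual} to all three terms.

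It remains to see that the left terms have equal dimensions. Gorenstein
duality gives $\deg\Hom(F_2,\R^{n_1})=n_1n_2(1-\delta)$, which is the same
for both pairs. For $g_j\in GL_{n_j}(\K)$, one has
$$
\deg\Hom(g_2F_2,g_1F_1)=\deg\Hom(F_2,F_1)+n_1|g_2|-n_2|g_1| .
$$
In the second case $F_j'=g_jF_j$ with $|g_j|=0$, and we are done. In the
first, $F_j^\vee=g_jF_j$ with $|g_j|=-2n_j(1+\delta)$, so the correction
vanishes again. Transposition then gives
$$\deg\Hom(F_1,F_2)=\deg\Hom(F_2^\vee,F_1^\vee)=\deg\Hom(F_2,F_1).$$
Splitting the two exact sequences yields the required isomorphism.
\end{proof}

\subsubsection{\sf Permuting the pieces}
We claim that $[\Gamma(F_1,\dots,F_r)]$ does not change if some $F_j$ is
replaced by an isomorphic balanced module, or if two neighbors are
interchanged. We use induction on $r$, for all ground fields at once. The
case $r=1$ is trivial.

For $r\ge2$, choose neighbors $F_j,F_{j+1}$ that contain the entries being
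changed. Passing to the corresponding subquotient defines a map
$$\Gamma(F_1,\dots,F_r)\to\Gamma(F_j,F_{j+1}).$$
Its fiber over $M$ is
$\Gamma(F_1,\dots,F_{j-1},M,F_{j+2},\dots,F_r)$. Lemma \ref{PAIR}
identifies the bases before and after the change. By induction, the
corresponding fibers have equal classes. The claim follows from (K2).

Applying (K2) to \eqref{graded}, we conclude that $[C_{\mathbf n}]$ is
symmetric, already in $K_0$. This proves one half of Theorem \ref{SYM}.

\subsection{\bf Higher multiplicities}
Let $\Phi(\mathbf n)\subset C_{\mathbf n}$ be the subvariety where $\fm$
acts by zero on all graded pieces.

\begin{lemma}\label{WORDS}
If $\widehat Z_\R$ is symmetric for every $r$, then the dimension of
$\Phi(\mathbf n)$ and its number of top-dimensional geometric components
do not depend on the order of $n_1,\dots,n_r$.
\end{lemma}
\begin{proof}
Consider words in noncommuting letters $\mathsf t_n,\mathsf e_n$, where
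$\mathsf t_0=\mathsf e_0=1$. To a word with indices $\mathbf n$, assign the
class of the subvariety of $C_{\mathbf n}$ where $\fm$ kills the graded
pieces marked by $\mathsf e$, divided by $[G_{\mathbf n}]$. Extend this
assignment linearly.

For $m>0$ one has
$\sum_j(-1)^j\LL^{j(j-1)/2}[\mathrm{Gr}(j,m)]=0$. Apply this identity and
(K2) to the socle of a nonzero graded piece. It follows that our functional
vanishes on the two-sided ideal generated by
$$\sum_{j=0}^n(-1)^j\LL^{j(j-1)/2}\,\mathsf e_j\mathsf t_{n-j},\qquad n>0 .$$
Modulo this ideal, each $\mathsf e_n$ is a polynomial in the $\mathsf t_j$.
By assumption, the value on a word in the $\mathsf t_j$ does not depend on
the order of its letters. So the same holds for words in the
$\mathsf e_j$. Now use (K3), which extends to the localized ring.
\end{proof}

Assume that the multiplicity is at least $3$, and put
$e=\dim\fm/\fm^2\ge2$. We will contradict Lemma \ref{WORDS}.

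\subsubsection{\sf Three steps}
Let $U$ be the space of bilinear forms on $\fm/\fm^2$ that factor through
the product with values in $\fm^2/\fm^3$. These forms are symmetric. We say
that $\R$ {\em has no quadrics} if $U$ contains all symmetric forms. This
holds for $e=2$, because then $\R=k[[x,y]]/(f)$ with $f$ of order at
least $3$.

Below, $\alpha_i,\beta_i,\beta$ are linear forms on $\fm/\fm^2$. They
describe the blocks just above the diagonal. The variety $\Phi(2,1,1)$ is
an $\mathbb A^{2e}$-bundle over
$$\{(\alpha_1,\alpha_2,\beta)\mid
\alpha_1\otimes\beta,\ \alpha_2\otimes\beta\in U\}.$$
The locus $\beta=0$ has dimension $2e$. Elsewhere both $\alpha_i$ are
proportional to $\beta$, which leaves at most $e+2$ parameters. So
$\dim\Phi(2,1,1)=4e$.

The variety $\Phi(1,2,1)$ is an $\mathbb A^e$-bundle over
$$\{(\alpha_1,\alpha_2,\beta_1,\beta_2)\mid
\alpha_1\otimes\beta_1+\alpha_2\otimes\beta_2\in U\}.$$
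The locus where $\alpha_1,\alpha_2$ are dependent has dimension at most
$2e+2$. If they span a plane $\Sigma$, the possible $(\beta_1,\beta_2)$
correspond to the elements of $U\cap(\Sigma\otimes\Sigma)$. This space has
dimension at most $3$, with equality for generic $\Sigma$ exactly when $\R$
has no quadrics. So $\dim\Phi(1,2,1)$ equals $3e+3$ if $\R$ has no quadrics,
and is at most $3e+2$ otherwise.

The two dimensions therefore differ, unless $e=3$ and $\R$ has no quadrics.

\subsubsection{\sf Four steps}
In the remaining case, $\R/\fm^3=k[x_1,x_2,x_3]/(x_1,x_2,x_3)^3$. A point of
$\Phi(\mathbf n)$ is a commuting triple of strictly block triangular
matrices $X^1,X^2,X^3$, subject to relations of order at least $3$. We
denote the blocks by $X^i_{ab}$. Take $n$ large and put $m=3(n+1)^2$.

The variety $\Phi(1,n,1,n)$ contains two disjoint subvarieties of
dimension $m$. The first is the linear space $X_{12}=X_{34}=0$. The second
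is given by $X_{23}=0$ and the linear independence of the three row vectors
$X^i_{12}$. In this second case commutativity amounts to $3n$ independent
linear equations for $X_{24}$, so the dimension is
$(3n^2+9n+3)-3n=m$. All triple products vanish on both sets, so the
relations of $\R$ hold.

We now show that $\Phi(1,n,n,1)$ has dimension $m$ and only one component
of this dimension. Put $\alpha^i=X^i_{12}$, $Y^i=X^i_{23}$ and
$\beta^i=X^i_{34}$. The locus $\alpha=\beta=0$ is a linear space of
dimension $m$. In general, commutativity says that each of
\begin{equation}\label{comm}
\alpha^iY^j,\qquad Y^i\beta^j,\qquad
\alpha^iX^j_{24}+X^i_{13}\beta^j
\end{equation}
is symmetric in $i,j$. For fixed $\alpha,\beta$ these are linear equations
for the other $m$ variables.

The triples $\alpha$ of rank $b=0,1,2,3$ depend on $bn+O(1)$ parameters.
They impose respectively $0,2,3,3$ independent equations on each column of
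the $Y^i$. In a suitable basis these equations involve only the first three
rows. The same holds for $\beta$, with rows and columns interchanged. So if
$\alpha$ or $\beta$ has rank $1$ or $2$, the stratum has dimension at most
$m-n+O(1)$.

If the ranks are $3$ and $0$, in either order, the last condition in
\eqref{comm} adds three equations, and the dimension is at most $m-3$.

Finally, let both ranks be $3$. The first two conditions give $6(n-3)$
equations outside the $3\times3$ corners of the $Y^i$. In the corners they
say that the tensor $\alpha^iY^j\beta^l$ is totally symmetric, which gives
$27-10=17$ equations. The last condition gives three more. The dimension is
at most $m+6n-(6n-1)-3=m-2$.

Thus $\Phi(1,n,1,n)$ and $\Phi(1,n,n,1)$ differ either in dimension or in
the number of top-dimensional components. This completes the proof of
Theorem \ref{SYM}. \qed

\section{\sc Examples for the cusp}

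Let $\R=k[[z^2,z^3]]$. Then $\delta=1$ and $\Omega\cong\R$. We put
$\varphi(t)=1-t+qt^2$.

\subsection{\bf Rank one}
Here $\B=\{\Oo,\R\}$. With $E$ indexing the rows and $M$ the columns,
\eqref{kernel} gives
$$
\N(t)=\begin{pmatrix}1&qt\\ t&\varphi(t)\end{pmatrix}.
$$
The integral \eqref{integral} becomes a product of matrices. For instance,
$$
N_\R(t_1,t_2)=1+\LL(t_1^2+t_1t_2+t_2^2)-\LL t_1t_2^2+\LL^2t_1^2t_2^2 .
$$
So flag Quot zeta functions need not be symmetric even in multiplicity two,
in contrast with Theorem \ref{SYM}.

\subsection{\bf Rank two}
Write the elements of $\Oo^2$ as $(\sum x_iz^i,\sum y_iz^i)$. There are six
triangular orbits on $\J$. The table gives equations for a representative
of each.
$$
\begin{array}{|l|l|l|l|}
\hline
\text{equations}&F_1,\ F_2&\mathsf a(M)&\N(\R^2,M;t)\\ \hline
\text{none}&\Oo,\ \Oo&q^{-2}(q-1)^2&t^2\\
y_1=0&\Oo,\ \R&q^{-3}(q-1)^2&qt\,\varphi(t)\\
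x_1=0&\R,\ \Oo&q^{-5}(q-1)^2&t\,\varphi(qt)\\
x_1=y_1=0&\R,\ \R&q^{-5}(q-1)^2&\varphi(t)\varphi(qt)\\
y_1=x_0&z\Oo,\ \Oo&q^{-3}(q-1)&(q-1)t^2\\
x_1=0,\ y_1=x_0&z^2\Oo,\ \Oo&q^{-5}(q-1)&q(q-1)t^2\\ \hline
\end{array}
$$
The involution $*$ interchanges the second and third rows and fixes the
others, in agreement with \eqref{pointwise}. The sum of the last column is
$$1+(q^2+q^3)t^2+q^4t^4,$$
which is the known value of $N_{\R^2}$ from \cite{HJ1}.

\medskip
{\sf Further questions.}
Formula \eqref{integral} does not compute the classes of the strata of $\B$.
In particular, it does not decide whether $N_{\R^d}(t)$ is a polynomial in
$\LL$ and a topological invariant for plane curve singularities. The
conjectures in \cite{HJO} relating it to colored link homology predict this
for torus knots. By \eqref{product}, the question concerns only the joint
distribution on $\B$ of the components $F_i$ and the volume $\mathsf a(M)$.

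\begin{thebibliography}{HJO}
\bibitem[Ba]{Ba} H. Bass, {\em On the ubiquity of Gorenstein rings},
Math. Z. 82 (1963), 8--28.

\bibitem[BRV]{BRV} D. Bejleri, D. Ranganathan, R. Vakil, {\em Motivic
Hilbert zeta functions of curves are rational}, J. Inst. Math. Jussieu 19
(2020), 947--964.

\bibitem[Bi]{Bi} E. Bifet, {\em Sur les points fixes du sch\'ema
$\Quot_{\Oo_X^r/X/k}$ sous l'action du tore $\mathbf G_{m,k}^r$},
C. R. Acad. Sci. Paris S\'er. I 309 (1989), 609--612.

\bibitem[Bo]{Bo} A. Borel, {\em Linear algebraic groups}, 2nd ed.,
Graduate Texts in Math. 126, Springer, 1991.

\bibitem[Bor]{Bor} L. Borisov, {\em The class of the affine line is a zero
divisor in the Grothendieck ring}, J. Algebraic Geom. 27 (2018), 203--209.

\bibitem[BR]{BR} C. Bushnell, I. Reiner, {\em Zeta functions of arithmetic
orders and Solomon's conjectures}, Math. Z. 173 (1980), 135--161.

\bibitem[ChP]{ChP} I. Cherednik, I. Philipp, {\em Modules over plane curve
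singularities in any ranks and DAHA}, arXiv:1711.07605.

\bibitem[GJ]{GJ} R. Godement, H. Jacquet, {\em Zeta functions of simple
algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[HJ1]{HJ1} Y. Huang, R. Jiang, {\em Motivic Coh and Quot zeta
functions of singular curves}, arXiv:2312.12528.

\bibitem[HJ2]{HJ2} Y. Huang, R. Jiang, {\em Flag Quot and Coh zeta
functions}, arXiv:2611.39529.

\bibitem[HJO]{HJO} Y. Huang, R. Jiang, A. Oblomkov, {\em Quot scheme of
points on torus knot singularities}, arXiv:2608.16086.

\bibitem[LW]{LW} L. Levy, R. Wiegand, {\em Dedekind-like behavior of rings
with $2$-generated ideals}, J. Pure Appl. Algebra 37 (1985), 41--58.

\bibitem[MR]{MR} S. Monavari, A. Ricolfi, {\em On the motive of the nested
Quot scheme of points on a curve}, J. Algebra 610 (2022), 99--118.

\bibitem[Ni]{Ni} J. Nicaise, {\em A trace formula for varieties over a
discretely valued field}, J. Reine Angew. Math. 650 (2011), 193--238.

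\bibitem[NS]{NS} J. Nicaise, J. Sebag, {\em The Grothendieck ring of
varieties}, London Math. Soc. Lecture Note Ser. 383 (2011), 145--188.

\bibitem[PT]{PT} R. Pandharipande, R. Thomas, {\em Stable pairs and BPS
invariants}, J. Amer. Math. Soc. 23 (2010), 267--297.

\bibitem[SP]{SP} {\em The Stacks Project}, chapter ``Morphisms of algebraic
stacks'', sections on gerbes.

\bibitem[St]{St} K.-O. St\"ohr, {\em Local and global zeta-functions of
singular algebraic curves}, J. Number Theory 71 (1998), 172--202.

\bibitem[Yun]{Yun} Z. Yun, {\em Orbital integrals and Dedekind zeta
functions}, in: The legacy of Srinivasa Ramanujan, Ramanujan Math. Soc.
Lect. Notes Ser. 20 (2013), 399--420.
\end{thebibliography}
\end{document}
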